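\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}^+}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hy}{\hat y}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Miquel moves and urban renewal at faces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a quadrilateral face of a bipartite circle pattern, the Miquel move is known to act on the centers as the Clifford move and on the dimer model as urban renewal. We remove the restriction to quadrilaterals. The equations of the circles behave as cluster variables, and every sequence of mutations, at faces of any degree, turns a Kasteleyn circle pattern into a pattern of real algebraic curves. The singular foci of these curves follow a higher Clifford move, and their star-ratios mutate. On a disc they are the weights of a positive height model, and each move preserves the joint law of all other heights. For generic patterns on a disc, distinct cluster variables give curves without a common focus, and the only closure theorems are the periodicities of the cluster algebra. On the honeycomb we obtain a Miquel dynamics in which the orders of the curves are the Markov numbers.
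\end{abstract}

\maketitle

\section{Introduction}

Miquel dynamics, proposed by Kenyon and first studied by Ramassamy \cite{Ram}, evolve a circle pattern by means of Miquel's six circle theorem. Affolter \cite[Theorems 3.1 and 3.3]{Aff} and, independently, Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR} proved two facts about the local step. The centers obey the Clifford relation of Konopelchenko and Schief \cite{KS}. Moreover, the distances between centers change by urban renewal, so that the face weights undergo a cluster mutation \cite{GK}. Since then, patterns with prescribed weights have been constructed for all nondegenerate planar graphs \cite{Gal}, and M\"obius invariant weights have been found \cite{AffY,AM}.

In these works a Miquel move needs a circle with exactly four neighbours. A cluster algebra, in contrast, can be mutated at every face. Moves at quadrilaterals reach only a part of the seeds, and on the honeycomb they reach no new seed at all.

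We extend both theorems to all faces and all sequences of mutations. The key observation is that the \emph{equations} of the circles can be substituted for the cluster variables. A move at a face of degree $2n$ replaces its circle by a curve of degree $2n-2$, which has $n-1$ centers. Theorem \ref{th:miquel} shows that such moves can be iterated without any general position assumption. Theorem \ref{th:clifford} describes the centers, and Theorem \ref{th:dimer} the dimer probabilities. Theorem \ref{th:generic} shows that the geometry realizes the cluster structure faithfully. The first two theorems hold on any oriented surface, and the last two on a disc.

Several ingredients come from elsewhere. A single move rests on the classical method of pencils of curves. Exchange relations for polynomials in one variable, as in \eqref{eq:clifford}, appear together with the mutation of their parameters in the work of Benini, Park and Zhao \cite{BPZ} on gauge theories. Lemma \ref{lem:substitution} adapts the starfish argument of \cite{BFZ,FP}. Positivity in Theorem \ref{th:dimer} relies on theorems of Lee and Schiffler \cite{LS} and of M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV}.

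Section \ref{sec:prelim} defines the moves and Section \ref{sec:main} states the theorems. They are proved in Sections \ref{sec:curves}, \ref{sec:dimers} and \ref{sec:generic}. Section \ref{sec:lattice} treats the honeycomb, and Section \ref{sec:conclusion} records what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[a]_+=\max(a,0)$ and use multi-index notation for monomials.

\subsection{Circle patterns}

Let $G$ be a connected simple bipartite graph that is the 1-skeleton of a locally finite cell decomposition of an oriented surface, possibly with boundary. We assume that each 2-cell $f$ is bounded by a cycle $\partial f$. The 2-cells form the set $I$ of \emph{inner faces}. We attach one \emph{outer face} to each boundary edge and let $F$ be the set of all faces. Each edge is crossed by a dual arrow that has the black endpoint on its left. For $f\in I$ and $g\in F$ put
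\begin{align}
b_{gf}=\#\{\text{arrows } f\to g\}-\#\{\text{arrows } g\to f\}.
\end{align}
Incoming and outgoing arrows alternate around $f$, so $\sum_g b_{gf}=0$.

\begin{definition}
A \emph{circle pattern} assigns a point of $\C$ to each vertex and a Euclidean circle with center $z_f$ to each face $f$. Each circle passes through the points of its face, adjacent vertices have different points, and adjacent faces have different centers. The \emph{star-ratio} at $f\in I$ is
\begin{align}\label{eq:sr}
Y_f=-\prod_{g\neq f}(z_g-z_f)^{-b_{gf}}.
\end{align}
As in \cite{Aff}, the pattern is \emph{Kasteleyn} if all $Y_f$ are positive.
\end{definition}

For example, a pattern is Kasteleyn if its centers embed the dual graph with convex faces \cite{KLRR}.

\subsection{Curve patterns and the Miquel move}

\begin{definition}
A polynomial $q\in\C[\zeta,\eta]$ is \emph{circular of order $d\geq0$} if it has degree $d$ in each variable, the coefficient of $\zeta^d\eta^d$ is $1$, and $q(\zeta,\bar\zeta)$ is real. The coefficient of $\eta^d$ is a monic polynomial $q^*(\zeta)$ of degree $d$. Its roots are the \emph{centers} of $q$.
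\end{definition}

The equation $q(\zeta,\bar\zeta)=0$ defines a real algebraic curve of degree $2d$, which we identify with $q$. Its centers are classically called singular foci. The circle with center $z$ and radius $r$ is $(\zeta-z)(\eta-\bar z)-r^2$.

\begin{definition}
Let $b$ be an integer $F\times I$ matrix, skew-symmetric on $I\times I$, with finitely many nonzero entries in each row and column. Call $f$ and $g$ \emph{adjacent in $b$} if $b_{gf}\ne0$, and put
\begin{align}
A_f(q)=\prod_g q_g^{[-b_{gf}]_+},\qquad B_f(q)=\prod_g q_g^{[b_{gf}]_+}.
\end{align}
A \emph{curve pattern} $(b,q,Y)$ consists of such a matrix, circular polynomials $q_f$ of orders $d_f$ for $f\in F$, and \emph{weights} $Y_f\in\R\setminus\{0\}$ for $f\in I$, such that for all $f\in I$
\begin{align}\label{eq:incidence}
\sum_g b_{gf}d_g=0\qquad\text{and}\qquad q_f\ \text{ divides }\ A_f(q)+Y_fB_f(q).
\end{align}
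\end{definition}

Thus the union of the incoming neighbours and the union of the outgoing neighbours span a pencil, and $q_f$ is contained in one of its members. This member determines $Y_f$, unless $q_f$ divides both $A_f(q)$ and $B_f(q)$. Every circle pattern, with its star-ratios as weights, is a curve pattern (Lemma \ref{lem:circle}).

\begin{definition}
Let $k\in I$ with $Y_k\ne-1$. The \emph{Miquel move} at $k$ replaces $q_k$ by the residual curve
\begin{align}\label{eq:miquel}
q_k'=\frac{A_k(q)+Y_kB_k(q)}{(1+Y_k)\,q_k}
\end{align}
and keeps the other curves. Row and column $k$ of $b$ change sign, and for $f,g\neq k$
\begin{gather}
b'_{gf}=b_{gf}+[b_{gk}]_+[b_{kf}]_+-[-b_{gk}]_+[-b_{kf}]_+,\label{eq:bmut}\\
Y_k'=Y_k^{-1},\qquad Y_f'=Y_f\,Y_k^{[b_{kf}]_+}(1+Y_k)^{-b_{kf}}.\label{eq:ymut}
\end{gather}
\end{definition}

The curve $q_k'$ contains every point outside $q_k$ where an incoming neighbour meets an outgoing one. For a circle with $2n$ neighbours these are in general $2n(n-1)$ points of $\C^2$, and $q_k'$ has order $n-1$. For $n=2$ it is Miquel's sixth circle.

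\subsection{Dimer statistics and urban renewal}

A \emph{dimer disc} is a graph $G$ that decomposes a closed disc, together with a possibly empty set $R$ of boundary vertices such that $G-R$ has a perfect matching. The set $R$ allows arbitrary boundary conditions. Let $\M$ be the set of these matchings. Given a circle pattern, the edge between $f$ and $g$ has weight $|z_f-z_g|$. The probability of $M\in\M$ is proportional to the product of its edge weights.

Fix $M_0\in\M$. The \emph{height function} of $M$ is the unique $h\in\Z^I$, extended by zero to the outer faces, with
\begin{align}\label{eq:height}
\mathbf 1_M(e)-\mathbf 1_{M_0}(e)=h_g-h_f\qquad\text{whenever the arrow of $e$ is } f\to g.
\end{align}
For a Kasteleyn pattern the probability of $M$ is therefore proportional to $Y^h$. For $f\in I$ put $\gamma_f=\frac12\deg f-1-|M_0\cap\partial f|$. Summing \eqref{eq:height} over $\partial f$ gives
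\begin{align}\label{eq:slack}
s_f(h):=\gamma_f+\sum_{g\in I}b_{fg}h_g=\tfrac12\deg f-1-|M\cap\partial f|\ \geq-1 .
\end{align}

After a move at a larger face, $b$ need not come from a planar graph. We therefore formulate urban renewal in terms of heights.

\begin{definition}\label{def:renewal}
A \emph{height model} consists of a matrix $b$, a vector $\gamma\in\Z^I$ and a finitely supported multiplicity function $N:\Z^I\to\Z$. Define $s_f$ by the first equality in \eqref{eq:slack}. For $k\in I$ write the elements of $\Z^I$ as $(h,j)$, with $h\in\Z^{I\setminus\{k\}}$ and $j$ the height at $k$. Note that $s_k$ does not depend on $j$, and put $c(h)=\sum_{f\ne k}[b_{kf}]_+h_f$. \emph{Urban renewal} at $k$ mutates $b$, sets $\gamma_k'=-\gamma_k$ and $\gamma_f'=\gamma_f+[b_{kf}]_+\gamma_k$ for $f\ne k$, and determines $N'$ by
\begin{align}\label{eq:renewal}
\sum_jN'(h,c(h)-j)\,u^j=(1+u)^{s_k(h)}\sum_jN(h,j)\,u^j .
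\end{align}
It is defined if the right side is a Laurent polynomial in $u$ for all $h$.
\end{definition}

The dimer model is the height model in which $N$ is the indicator function of the height functions of $\M$. Its first renewal can be read off from \eqref{eq:slack}. If $s_k=-1$, the two matchings that differ on $\partial k$ merge into one configuration. If $s_k\ge0$, a matching splits into $2^{s_k}$ configurations. For a quadrilateral, the cases $s_k=-1,0,1$ are the three cases of classical urban renewal \cite{Pro}.

\subsection{Cluster algebras}\label{subsec:cluster}

Let $F$ be finite. We use the cluster algebra of $b$ with principal coefficients \cite{FZ4}. Its initial mutable variables are the $x_f$ with $f\in I$. Its frozen variables are the outer $x_f$ and further variables $y_f$, $f\in I$. The initial exchange relations are $x_kx_k'=A_k(x)+y_kB_k(x)$. In an arbitrary seed, with variables $X_f$ and its own matrix, they take the form
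\begin{align}\label{eq:exchange}
X_kX_k'=\mu\,A_k(X)(1+\hy_k),\qquad \hy_k=\mu'\,B_k(X)/A_k(X),
\end{align}
where $\mu,\mu'$ are Laurent monomials in $y$. We need the following known facts.

\begin{itemize}
\item[(C1)] Each cluster variable is a Laurent polynomial with nonnegative integer coefficients in the variables of any seed \cite{FZ1,LS}.
\item[(C2)] The $\hy_f$ mutate by \eqref{eq:ymut} \cite[Proposition 3.9]{FZ4}. In every seed the $X_f$ and $\hy_f$ form a basis of the group of Laurent monomials, since the matrix of $c$-vectors is unimodular \cite{NZ}.
\item[(C3)] In any seed, a mutable cluster variable is a Laurent monomial times $P(\hy)$, where $P$ is its $F$-polynomial relative to that seed. The least exponent of each frozen variable in it is $0$. In the initial seed it has the form $x^mP(\hy)$ with $m\in\Z^F$ \cite[Corollary 6.3]{FZ4}.
\item[(C4)] Relative to any seed, the $F$-polynomials of the cluster variables outside that seed are irreducible, have constant term $1$, and are pairwise different \cite{CKQ}.
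\item[(C5)] A function that is Laurent in the initial seed and its neighbours is Laurent in every seed \cite[Corollary 1.9]{BFZ}.
\item[(C6)] Two mutation sequences give the same seed up to a relabelling if and only if iterating \eqref{eq:ymut} along them gives the same rational functions up to that relabelling \cite{Nak}.
\end{itemize}

Let $\U$ be the $\C$-algebra of functions that are Laurent in every seed and whose initial expansion has no negative power of an outer $x_f$. It contains all cluster variables. A curve pattern defines the substitution
\begin{align}
\varphi:\quad x_f\mapsto q_f,\qquad y_f\mapsto Y_f,
\end{align}
which maps Laurent polynomials in $x,y$ to rational functions of $\zeta,\eta$.

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{th:miquel}
Start from a circle pattern, or more generally from a curve pattern in which $q_f$ and $q_g$ are coprime whenever $b_{gf}\neq0$. Perform any finite sequence of Miquel moves, each at a face whose current weight is not $-1$. Then the result is a curve pattern. In particular, from a Kasteleyn circle pattern every sequence of moves can be performed, and all weights remain positive.

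If $F$ is finite, the resulting curves are nonzero constant multiples of $\varphi(X_f)$, where $(X_f)$ is the seed reached by the same sequence of mutations.
\end{theorem}

Coprimality is assumed only at the start. Later curves may have common components.

\begin{theorem}\label{th:clifford}
In every pattern of Theorem \ref{th:miquel}, the weight $Y_f$ is the star-ratio
\begin{align}\label{eq:gensr}
Y_f=-\prod_{g\ne f}\ \prod_{z'\text{ center of }q_g}(z'-z)^{-b_{gf}}
\end{align}
at each center $z$ of $q_f$ that is not a center of an adjacent curve. A Miquel move at $k$ acts on the centers by the \emph{Clifford move}
\begin{align}\label{eq:clifford}
(1+Y_k)\,q_k^*\,q_k'^*=A_k(q^*)+Y_kB_k(q^*),
\end{align}
which replaces the centers of $q_k$ by the remaining roots of the right side. If the initial pattern is a circle pattern, all later centers depend only on its centers.
\end{theorem}

At a quadrilateral, the new center is the second solution of the star-ratio equation. This is the point given by Clifford's four circle theorem \cite{KS}, \cite[Section 5]{Aff}.

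\begin{theorem}\label{th:dimer}
Consider a Kasteleyn circle pattern on a dimer disc, and any finite sequence $t$ of inner faces. Urban renewal of the dimer model along $t$ is defined, and the resulting multiplicities $N_t$ are nonnegative integers. If $Y_t$ denotes the weights after the Miquel moves along $t$, then
\begin{align}
\mathbb P_t(h)\ \propto\ N_t(h)\,Y_t^h
\end{align}
is a probability measure. One more move at any face $k$ preserves the joint law of $(h_f)_{f\neq k}$. In particular, the heights at the faces not occurring in $t$ have the same joint law as in the original dimer model.
\end{theorem}

The multiplicities are purely combinatorial. Geometry enters only through the weights, and \eqref{eq:gensr} expresses these as alternating products of distances between centers.

In the last theorem the outer $x_f$ count as cluster variables. \emph{Generic} means outside a countable union of nowhere dense null sets.

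\begin{theorem}\label{th:generic}
Let $G$ be a dimer disc that has a Kasteleyn circle pattern. The centers of all such patterns form a real analytic manifold $\K\subset\C^F$, and the following hold.
\begin{itemize}
\item[(i)] For generic centers in $\K$, each curve obtained by Miquel moves has pairwise different centers. Curves that belong to different cluster variables have no center in common.
\item[(ii)] For generic centers in $\K$, two sequences of moves give the same curve pattern up to a relabelling if and only if they give the same seed up to that relabelling.
\item[(iii)] Let $H=x^mP(\hy)$, where $P$ is any Laurent polynomial. Then $\varphi(H)$ is a polynomial for all Kasteleyn circle patterns if and only if $H\in\U$.
\end{itemize}
\end{theorem}

By (i), formula \eqref{eq:gensr} generically applies at all centers and at all times. Each move at a curve of positive order is then determined by $b$ and the curves alone. Part (iii) identifies all homogeneous Laurent expressions in the circle equations whose poles always cancel.

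\section{Circle equations as cluster variables}\label{sec:curves}

\begin{lemma}\label{lem:circle}
A circle pattern with the weights \eqref{eq:sr} is a curve pattern in which adjacent curves are coprime.
\end{lemma}

\begin{proof}
Circles of positive radius are irreducible, and adjacent circles are different. Fix $f\in I$ with radius $r$, and parametrize the conic $q_f=0$ by $\eta=\bar z_f+r^2/(\zeta-z_f)$. Let $g$ be the face across an edge of $f$ with endpoints $p\ne p'$. On the conic, $(\zeta-z_f)q_g$ is a quadratic polynomial in $\zeta$ with leading coefficient $\bar z_f-\bar z_g$. It vanishes at $p$ and $p'$, so
\begin{align}
q_g=(\bar z_f-\bar z_g)\,\frac{(\zeta-p)(\zeta-p')}{\zeta-z_f}\qquad\text{on } q_f=0.
\end{align}
The edges with incoming arrows cover each vertex of $f$ once, and so do those with outgoing arrows. Hence all factors involving $\zeta$ cancel in $A_f(q)/B_f(q)$, which equals $-\bar Y_f$ on the conic. This quotient is real on the real circle. So $Y_f$ is real, and $q_f$ divides $A_f(q)+Y_fB_f(q)$.
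\end{proof}

\begin{lemma}\label{lem:substitution}
Let $F$ be finite and consider a curve pattern in which adjacent curves are coprime. Then $\varphi(H)$ is a polynomial for every $H\in\U$.
\end{lemma}

\begin{proof}
Let $p\in\C[\zeta,\eta]$ be irreducible. We show that $\varphi(H)$ has no pole along $p$. Let $S$ be the set of faces $f$ for which $p$ divides $q_f$. No two of them are adjacent in $b$. Let $\mathcal L$ be the ring of Laurent polynomials in $y$ and the $x_g$ with $g\notin S$. No element of $\varphi(\mathcal L)$ has a pole along $p$. Write
\begin{align}
H=\sum_{\alpha\in\Z^S}c_\alpha x^\alpha,\qquad c_\alpha\in\mathcal L .
\end{align}
Fix $\alpha$ with $c_\alpha\ne0$, and let $S^-=\{f:\alpha_f<0\}$. These faces are inner because $H\in\U$. Since they are pairwise nonadjacent, mutating at all of them replaces each $x_f$, $f\in S^-$, by $x_f'=E_f/x_f$, where $E_f=A_f(x)+y_fB_f(x)\in\mathcal L$. We have
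\begin{align}
c_\alpha x^\alpha=\Big(c_\alpha\prod_{f\in S^-}E_f^{\alpha_f}\Big)\prod_{f\in S^-}(x_f')^{-\alpha_f}\prod_{f\in S\setminus S^-}x_f^{\alpha_f}.
\end{align}
The other terms of $H$ produce other monomials in the new variables indexed by $S$. As $H$ is Laurent in the new seed, the bracket lies in $\mathcal L$. The remaining exponents are nonnegative, and $\varphi(x_f')$ is a polynomial by \eqref{eq:incidence}. So $\varphi(c_\alpha x^\alpha)$ has no pole along $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:miquel}]
By Lemma \ref{lem:circle} it suffices to treat curve patterns. To check \eqref{eq:incidence} at a face $f$, we may keep only $f$ and the moved faces as inner faces, and their other neighbours as outer faces. So let $F$ be finite.

Let $(X_f)$ be the seed reached by the sequence, and let $\nu_f$ be the value of $X_f$ when every initial $x_g$ is set to $1$ and $y$ to the initial weights. We prove by induction that the current triple $(b,q,Y)$ has these properties:
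\begin{itemize}
\item[(a)] $\nu_f\ne0$ and $q_f=\varphi(X_f)/\nu_f$, where $\varphi$ refers to the initial pattern;
\item[(b)] $Y_f$ is the value of the current $\hy_f$ under the same evaluation;
\item[(c)] the $q_f$ are circular, and $\sum_gb_{gf}d_g=0$ for $f\in I$.
\end{itemize}
They hold initially. Assume that they hold at some stage. Applying $\varphi$ and the evaluation to \eqref{eq:exchange} gives, for every $f\in I$,
\begin{align}\label{eq:two}
\nu_f\,q_f\,\varphi(X_f')=\kappa_f\big(A_f(q)+Y_fB_f(q)\big),\qquad \nu_f\,\nu_f'=\kappa_f(1+Y_f),
\end{align}
with the same constant $\kappa_f\ne0$. By Lemma \ref{lem:substitution}, $\varphi(X_f')$ is a polynomial. Hence the current triple is a curve pattern.

Now move at $k$, where $Y_k\ne-1$. Then $\nu_k'\ne0$, and dividing the two equations \eqref{eq:two} gives (a) for the new triple. Property (b) follows from (C2).

For (c), let $D$ be the common order of $A_k(q)$ and $B_k(q)$. By \eqref{eq:miquel}, $q_kq_k'$ is circular of order $D$. Comparing degrees and top coefficients shows that $q_k'$ is circular of order $D-d_k$. Column $k$ of $b$ only changes sign. For $f\ne k$, equation \eqref{eq:bmut} gives
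\begin{align}
\sum_gb_{gf}'d_g'=-b_{kf}d_k+Db_{kf}-b_{kf}(D-d_k)=0.
\end{align}
This completes the induction. Finally, \eqref{eq:ymut} preserves positivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clifford}]
Take leading coefficients with respect to $\eta$. Since $q_f$ divides $A_f(q)+Y_fB_f(q)$, the polynomial $q_f^*$ divides $A_f(q^*)+Y_fB_f(q^*)$. Evaluating at $z$ gives \eqref{eq:gensr}; the signs cancel because $\sum_gb_{gf}d_g=0$. In the same way \eqref{eq:miquel} gives \eqref{eq:clifford}. For a circle pattern the initial $q_f^*$ and $Y_f$ depend only on the centers, and \eqref{eq:clifford} and \eqref{eq:ymut} determine all later ones.
\end{proof}

\section{Urban renewal at arbitrary faces}\label{sec:dimers}

Fix a Kasteleyn circle pattern on a dimer disc. For an edge $e$ with arrow $f\to g$ put $K(e)=z_g-z_f$. We regard $K$ as a matrix with white rows and black columns. The arrows around an interior vertex $v$ form a directed cycle, so
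\begin{align}\label{eq:coulomb}
\sum_{e\ni v}K(e)=0 .
\end{align}
The alternating product of $K$ around an inner face of degree $2n$ is $(-1)^{n+1}Y_f$. This is Kasteleyn's sign condition \cite{Kas,KLRR}, and it has the following standard consequence.
\begin{itemize}
\item[(K)] Let $W$ be a set of vertices such that $G[W]$ has a perfect matching and every cycle of $G[W]$ encloses only vertices of $W$. Then all perfect matchings contribute to $\det K|_W$ with the same phase. In particular, $K|_W$ is invertible.
\end{itemize}

Call an edge \emph{free} if it lies in some but not all matchings of $\M$, and \emph{forbidden} if it lies in none. Let $\Gamma_1,\dots,\Gamma_r$ be the components of the graph formed by the free edges. A matching in $\M$ is an independent choice of a perfect matching of each $\Gamma_i$, together with the edges common to all matchings.

\begin{lemma}\label{lem:faces}
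Every bounded face of $\Gamma_i$ is a face of $G$.
\end{lemma}

\begin{proof}
Otherwise, since $G$ is connected, a bounded face of $\Gamma_i$ contains an edge $e$ of $G$ with an endpoint on $\Gamma_i$. This edge is not free, and it meets a free edge, so it is forbidden. Let $f\to g$ be its arrow. Let $S$ be the set of faces reachable from $g$ along arrows of forbidden edges. They all lie in the given face of $\Gamma_i$, so they are inner.

Suppose that $f\notin S$. Let $\rho$ be the average of $\mathbf 1_M$ over $\M$. Add a small $\varepsilon>0$ to $\rho$ on the edges whose arrows enter $S$, and subtract it on those whose arrows leave $S$. The latter are not forbidden, so the result is nonnegative. The sums at the vertices do not change. We obtain a fractional perfect matching of $G-R$ that is positive on $e$. In a bipartite graph it is a convex combination of perfect matchings, which contradicts the choice of $e$.

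Hence there is a simple directed cycle of inner faces that crosses only forbidden edges. It encloses a nonempty set $W$ of interior vertices, and $M_0$ restricts to a perfect matching of $G[W]$. By (K), $K|_W$ is invertible. But the cycle is directed, so all edges leaving $W$ start at vertices of one colour. The vertices of the other colour in $W$ have all their edges in $G[W]$. By \eqref{eq:coulomb}, all row sums or all column sums of $K|_W$ vanish. This is a contradiction.
\end{proof}

We use the following result \cite[Theorem B and the remarks after it]{MMSV}, stated in our orientation conventions.
\begin{itemize}
\item[(D)] Let $\Gamma$ be a connected bipartite plane graph that has a bounded face and in which every edge lies in a perfect matching. Then $\sum_My^{h(M)}$, with heights measured from the minimal matching, is the $F$-polynomial of a cluster variable for the dual quiver on the bounded faces of $\Gamma$. The denominator vector of this variable is $(1,\dots,1)$.
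\end{itemize}
Following the face weighting of Speyer \cite{Spe}, define in the initial seed
\begin{align}
Z=x^\gamma\sum_{M\in\M}\hy^{h(M)} .
\end{align}
For $f\in I$, the exponent of $x_f$ in the term of $M$ is $s_f(h(M))$.

\begin{lemma}\label{lem:positive}
In every seed, $Z$ is a Laurent polynomial with nonnegative integer coefficients.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:faces}, the dual quiver of $\Gamma_i$ is a full subquiver of that of $G$. Treat all other variables as frozen, and let $X_{(i)}$ be the cluster variable given by (D). The least exponent of $x_f$ in $X_{(i)}$ is $-1$ if $f$ is a bounded face of $\Gamma_i$. Otherwise it is $0$, by (C3).

The sum in $Z$ factors over the $\Gamma_i$, so $Z/\prod_iX_{(i)}$ is a Laurent monomial. Least exponents add under multiplication. If $f$ is a bounded face of some $\Gamma_i$, the exponent of $x_f$ in this monomial is $1+\min_Ms_f\geq0$. For any other inner face it is $\min_Ms_f$. This is also nonnegative: $s_f=-1$ means that $\partial f$ is alternating, and then all edges of $f$ are free.

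Thus $Z$ is a product of cluster variables and a Laurent monomial in frozen variables. Now apply (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dimer}]
In the notation of Definition \ref{def:renewal}, equation \eqref{eq:ymut} gives
\begin{align}\label{eq:monomial}
(Y')^{(h,\,c(h)-j)}=Y^{(h,j)}(1+Y_k)^{\gamma_k-s_k(h)} .
\end{align}
The same holds for $\hy$. We prove by induction that renewal along $t$ is defined and that, in the seed reached by $t$,
\begin{align}\label{eq:Zt}
Z=\mu\,X^{\gamma}\sum_{h\in\Z^I}N_t(h)\,\hy^h .
\end{align}
Here $X,\gamma,\hy$ are the current data, and $\mu$ is a Laurent monomial in frozen variables.

Assume \eqref{eq:Zt} and mutate at $k$. By \eqref{eq:exchange}, $X^\gamma$ equals $(X')^{\gamma'}(1+\hy_k)^{\gamma_k}$ up to a frozen monomial. Let $r_h(u)$ be the right side of \eqref{eq:renewal}, so far only a rational function. Then \eqref{eq:monomial} yields
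\begin{align}
Z=\mu'\,(X')^{\gamma'}\sum_{h\in\Z^{I\setminus\{k\}}}(\hy')^{(h,c(h))}\,r_h(1/\hy_k')
\end{align}
with another frozen monomial $\mu'$. By Lemma \ref{lem:positive} and (C2), the sum is a Laurent polynomial in the independent variables $\hy'$ with nonnegative integer coefficients. Hence so is each $r_h$. The renewal is therefore defined, the new multiplicities are nonnegative, and \eqref{eq:Zt} persists. They do not all vanish, since $Z\ne0$.

Finally, \eqref{eq:renewal} and \eqref{eq:monomial} give, for each $h\in\Z^{I\setminus\{k\}}$,
\begin{align}
\sum_jN'(h,j)\,(Y')^{(h,j)}=(1+Y_k)^{\gamma_k}\sum_jN(h,j)\,Y^{(h,j)} .
\end{align}
The factor does not depend on $h$, so the two marginal laws agree.
\end{proof}

\section{Generic circle patterns}\label{sec:generic}

We keep the dimer disc fixed. Formula \eqref{eq:sr} defines complex numbers $Y_f(z)$ for all $z\in\C^F$ with different values at neighbouring faces. Let $L$ be the $I\times F$ matrix of the derivatives $\partial\log Y_f/\partial z_g$:
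\begin{align}
L_{fg}=-\frac{b_{gf}}{z_g-z_f}\quad(g\ne f),\qquad L_{ff}=\sum_{g\neq f}\frac{b_{gf}}{z_g-z_f}.
\end{align}

\begin{lemma}\label{lem:manifold}
The matrix $L$ has rank $|I|$ on $\K$. The set $\K$ is a real analytic manifold, and a nonzero polynomial on $\C^F$ vanishes only on a nowhere dense null subset of $\K$.
\end{lemma}

\begin{proof}
The set $\K$ consists of all $z$ for which every $Y_f(z)$ is positive. Indeed, as in \cite[Lemma 6.1]{Aff}, place one vertex at a generic point and propagate it by reflections in the lines through neighbouring centers. This closes up around each inner face because $Y_f$ is real.

Let $z\in\K$. By (K) applied to $G-R$, the rows of $K$ at the interior white vertices are linearly independent, and so are the columns at the interior black vertices. Let $a$ be any complex function on the edges. We look for a function $\beta$ on the vertices such that the numbers
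\begin{align}\label{eq:variation}
K(vw)\big(a(vw)+\beta(v)+\beta(w)\big)
\end{align}
sum to zero at each interior vertex. By \eqref{eq:coulomb}, the equation at $v$ does not involve $\beta(v)$. The system thus splits by colour, and it is solvable by the independence just noted.

The cycles around interior vertices generate all cycles of the dual graph. Hence \eqref{eq:variation} is the variation of $K$ under some variation of $z$. The resulting variation of $\log Y_f$ is the alternating sum of $a$ around $f$. On a disc these sums can be prescribed freely, so $L$ has rank $|I|$.

It follows that $\K$ is $\R^I\times\C^{F\setminus I}$ in suitable local holomorphic coordinates. A holomorphic function that vanishes on an open part of this set vanishes identically. This proves the remaining claims.
\end{proof}

Let $\Omega\subset\C^F$ be the Zariski open set where all $z_f$ are different, $L$ has rank $|I|$, and all $L_{ff}$ are nonzero. It is nonempty. For the last condition, note that no column of $b$ is zero, since a zero column would force $Y_f=-1$.

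Let $T_0$ be the complex torus with the coordinates $x,y$. For inner $k$ let $T_k$ be the torus of the seed mutated at $k$. For outer $k$ let $T_k$ be obtained from $T_0$ by allowing $x_k=0$. For $z\in\Omega$, $\zeta\in\C$ and $\lambda\in(\C^\times)^F$, put $u_f=\zeta-z_f$ and define
\begin{align}
\Phi(z,\zeta,\lambda):\qquad x_f=\lambda_fu_f,\qquad y_f=Y_f(z)\prod_g\lambda_g^{-b_{gf}} .
\end{align}
The next lemma is modelled on the fact that free rational curves can be moved off subsets of codimension two.

\begin{lemma}\label{lem:submersion}
Near a point where no $u_f$ vanishes, $\Phi$ is a submersion into $T_0$. Near a point where $u_k=0$, it extends to a submersion into $T_k$.
\end{lemma}

\begin{proof}
The functions $\hy_f=Y_f(z)\prod_gu_g^{b_{gf}}$ do not depend on $\lambda$. Differentiation gives
\begin{align}
J_{fg}:=\frac{\partial\log\hy_f}{\partial z_g}=L_{fg}-\frac{b_{gf}}{u_g}=\frac{u_f}{u_g}L_{fg}.
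\end{align}
If no $u_f$ vanishes, $J$ has rank $|I|$. Then $z$ moves $\hy$ freely and $\lambda$ moves $x$ freely. This proves the first claim.

Let $u_k=0$ with $k$ inner. There $\hy_k=-1$ and $\partial_\zeta\hy_k=L_{kk}\neq0$, so $(1+\hy_k)/u_k$ is holomorphic and nonzero nearby. The same follows for the coordinates $x_k'=A_k(x)(1+\hy_k)/x_k$ and $\hy'_f$ of $T_k$. Again $\lambda$ moves $x_k'$ and the other $x_f$ freely, and it does not affect $\hy'$.

Since $L_{kk}\ne0$, we can choose a set $C$ of $|I|$ columns with $k\in C$ and $\det L_{I,C}\ne0$. For $u_k\neq0$, the Jacobian of $\log\hy'$ with respect to $z$ arises from $J$ by adding multiples of row $k$ to other rows and changing the sign of row $k$. Its minor on $C$ is therefore
\begin{align}
-\det L_{I,C}\ \prod_{f\in I}u_f\Big/\prod_{g\in C}u_g .
\end{align}
The factor $u_k$ cancels. By continuity the minor is nonzero at $u_k=0$.

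Finally, let $u_k=0$ with $k$ outer. It has a single neighbour $\ell$, and $b_{k\ell}=\pm1$. As coordinates on $T_k$ take $x$, the $\hy_f$ with $f\ne\ell$, and $\hy_\ell x_k^{-b_{k\ell}}$. The rows $f\ne\ell$ of $L$ are independent and vanish in column $k$. So the $z_g$ with $g\ne k$ move these $\hy_f$ freely. Next $z_k$ adjusts $x_k$, then $\lambda_k$ adjusts $\hy_\ell x_k^{-b_{k\ell}}$, and then the other $\lambda_f$ adjust the other $x_f$. At $u_k=0$ none of these variations disturbs the coordinates adjusted before it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
For $H=x^mP(\hy)$ let $H^*(z,\zeta)=H(\Phi(z,\zeta,1))$, so that $H\circ\Phi=\lambda^mH^*$. Put $d=\sum_fm_f$. For a circle pattern with centers $z$ we have $q_f/\eta\to u_f$ as $\eta\to\infty$. Since the columns of $b$ sum to zero,
\begin{align}\label{eq:limit}
H^*(z,\zeta)=\lim_{\eta\to\infty}\eta^{-d}\varphi(H).
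\end{align}
If $H$ is a cluster variable and $z\in\K$, then $P(Y(z))>0$. In this case the corresponding curve $q$ has order $d$, and $H^*=P(Y(z))\,q^*$.

(i) By (C2), (C3) and (C4), on each of $T_0$ and the $T_k$ every cluster variable is squarefree, and any two different ones are coprime. For outer $k$ we use here that $x_k$ divides no other cluster variable. Submersions pull back reduced hypersurfaces to reduced hypersurfaces, and they preserve codimension. By Lemma \ref{lem:submersion}, the functions $X^*$ are therefore regular, squarefree and pairwise coprime on $\Omega\times\C$.

By Gauss's lemma they remain squarefree and pairwise coprime in $\C(z)[\zeta]$. Their discriminants and resultants are thus countably many nonzero rational functions of $z$. Lemma \ref{lem:manifold} finishes the proof.

(ii) Equal seeds give equal patterns, by (a) and (b) in the proof of Theorem \ref{th:miquel}. If two seeds differ, then by (C6) some weights differ as rational functions of $Y$. They also differ as rational functions of $z$, because $L$ has rank $|I|$. There are countably many pairs of sequences and relabellings, so Lemma \ref{lem:manifold} applies again.

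(iii) One direction is Lemma \ref{lem:substitution}. Suppose that $H\notin\U$. By (C5), $H$ is not regular on some $T_k$. It then has a pole along the irreducible hypersurface $x_k=0$ of $T_k$. By Lemma \ref{lem:submersion}, $H^*$ has a pole along $\zeta=z_k$. By Lemma \ref{lem:manifold}, there is $z\in\K$ for which $H^*(z,\cdot)$ has a pole. For a pattern with these centers, \eqref{eq:limit} shows that $\varphi(H)$ is not a polynomial.
\end{proof}

\section{Lattice dynamics}\label{sec:lattice}

Let $G$ be the honeycomb. In the regular pattern of unit circles, put $\rho=|\zeta|^2$. At the face centered at $0$ we have $Y=1$ and
\begin{align}
\tfrac12(A+B)=(\rho+2)^3-9\rho(\rho+2)=(\rho-1)(\rho-4)(\rho+2).
\end{align}
The move thus replaces the unit circle by the quartic $(\rho-4)(\rho+2)$.

For any Kasteleyn pattern and two neighbouring hexagons $f,g$, the pentagon relation of cluster algebras becomes a closure theorem. The moves at $f,g,f,g,f$ produce three curves of order two and then return the two original circles, interchanged.

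There is also a global dynamics. Colour the faces properly with three colours, and in each step move all faces of one colour.

\begin{corollary}
For a Kasteleyn circle pattern on the honeycomb, this dynamics is defined for every sequence of colours. At each time all curves of colour $i$ have the same order $d_i$, and
\begin{align}
d_1^2+d_2^2+d_3^2=3d_1d_2d_3 .
\end{align}
Every solution of this equation in positive integers occurs.
\end{corollary}

\begin{proof}
We first show that the arrows always run cyclically between the colours. The faces form a lattice, which we write multiplicatively. Record the displacements of the three kinds of arrows as elements $\alpha,\beta,\delta$ of its group ring, and let a bar invert the displacements. Initially all three equal $\tau_1+\tau_2+\tau_3$, where $\tau_1\tau_2\tau_3=1$. A step at the colour between $\alpha$ and $\beta$ gives
\begin{align}
(\bar\alpha,\ \bar\beta,\ \delta'),\qquad\delta'=\alpha\beta-\bar\delta,
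\end{align}
and we must show that $\delta'\geq0$ coefficientwise. Repeating a colour undoes a step, so we exclude immediate repetitions.

Write $>$ for $\geq$ without equality. We claim that $\delta'>m\alpha$ and $\delta'>n\beta$ for some monomials $m\le\beta$ and $n\le\alpha$. This also keeps all coefficient sums at least $3$. In the first step $\delta'=\sum_{i\le j}\tau_i\tau_j$, and $m=n=\tau_1$ works. Up to symmetry, the next step produces
\begin{align}
\delta''=\bar\beta\delta'-\alpha=(\bar\beta-\bar m)\,\delta'+\bar m\,(\delta'-m\alpha).
\end{align}
Hence $\delta''>m'\delta'$ for every monomial $m'\le\bar\beta-\bar m$, and $\delta''>n'\bar\beta$ for every monomial $n'\le\delta'-m\alpha$. The claim follows by induction.

So faces of equal colour are never adjacent, and their moves commute. After finitely many steps, the data at a face and its neighbours depend on only finitely many moves. Theorem \ref{th:miquel} therefore applies.

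By induction, a face of colour $i$ has $3d_k$ arrows to or from colour $j$, where $\{i,j,k\}=\{1,2,3\}$, and a step at colour $k$ replaces $d_k$ by $3d_id_j-d_k$. Indeed, the new number of arrows between $i$ and $j$ is $9d_id_j-3d_k$ per face. Starting from $(1,1,1)$, these involutions generate exactly the Markov triples.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The circle equations also describe how M\"obius transformations act on the statistics, a question raised in \cite{Aff}. Apply $\zeta\mapsto1/(\zeta-p)$, where $p$ lies on no circle, and let $\pi_f=q_f(p,\bar p)$ be the power of $p$ with respect to the circle of $f$. The new equations are $\zeta\eta\,q_f(p+1/\zeta,\bar p+1/\eta)/\pi_f$. By \eqref{eq:incidence}, the new star-ratios are $Y_f\prod_g\pi_g^{b_{gf}}$. On a dimer disc, \eqref{eq:height} then shows that the probability of $M$ is multiplied by $\prod_{f\in F}|\pi_f|^{-|M\cap\partial f|}$, up to normalization. Here the boundary of an outer face is its single edge.

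Two limitations remain. We have proved Theorems \ref{th:dimer} and \ref{th:generic} only on discs, since (K) and (D) are planar statements. Also, Theorem \ref{th:generic}(i) is a generic statement. We do not know whether adjacent curves can ever acquire a common center when the initial centers form a convex embedding. The moves and Theorem \ref{th:dimer} would be unaffected, but \eqref{eq:gensr} would not apply at such a center.

\end{document}
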